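\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\bf Meromorphic stationary solutions of the\\ Swift-Hohenberg equation in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent\textbf{Abstract}.
We prove that every stationary solution of the planar real cubic Swift-Hohenberg equation that is meromorphic on $\C^2$ is a plane wave with an elliptic or degenerate elliptic profile. No reduction and no growth condition is assumed. For a general cubic nonlinearity, the only other meromorphic solutions are rational radial ones and, when the second order term is absent, an explicit lemniscatic family which seems to be new.
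\end{quotation}

\section{Introduction}

The equation
\begin{equation}
\partial_t u=\varepsilon u-(1+\Delta)^2u-u^3,\qquad \Delta=\partial_x^2+\partial_y^2,
\label{SH}
\end{equation}
arose in the study of thermal convection \cite{SH} and has become a standard model of pattern formation \cite{CH}. Besides rolls, which depend on one linear form in $(x,y)$, it has truly two-dimensional stationary states, such as interfaces between rolls \cite{HS} and doubly periodic patterns \cite{KLN}. One would like to know which stationary states have a closed form.

Conte, Ng and Wong \cite{CNW} treated solutions that depend on one linear form. Using Eremenko's method \cite{Er}, they proved that the meromorphic solutions of the resulting ODE lie in the class $W$ of elliptic functions, rational functions of one exponential and rational functions, and they listed them. Kudryashov and Sinelshchikov \cite{KS} obtained these solutions independently and also allowed dispersion. Wu \cite{Wu} treated the cubic-quintic case. The related problem for higher order Briot-Bouquet equations was recently completed in \cite{ENZ,Ma}. All these results concern ODEs. Classifications in several complex variables exist for some first order equations and linear equations \cite{Kh,Hu}, but we know of none for the planar equation (\ref{SH}).

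Here we remove the reduction. We show that \emph{a stationary solution of (\ref{SH}) which is meromorphic on $\C^2$ necessarily depends on one linear form}. The solutions of \cite{CNW}, up to complex rigid motions, thus exhaust the meromorphic stationary solutions of the partial differential equation itself.

The one-variable method needs finitely many Laurent series. In two variables the poles lie on curves, which may bend or cross, and the Laurent series along such a curve \cite{WTC} contains an arbitrary function. We therefore study the polar curve directly, by rescaling in the manner of Zalcman \cite{Za} and Brody \cite{Br}, with a doubling argument as in \cite{PQS}. The main difficulty is that complex rotations form a noncompact group. We overcome it by a choice of rescaling points which makes an auxiliary flat metric on the limit curve complete. Flat metrics of this kind are used in the theory of minimal surfaces \cite{Fu}.

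Section \ref{secMain} states the classification and proves the rigidity of the polar curve. Section \ref{secExplicit} completes the proof and writes out the solutions. Section \ref{secComparison} gives consequences for real patterns and shows why the hypotheses are needed.

\section{Meromorphic solutions in two variables}
\label{secMain}

Put $\xi=(x+iy)/2$ and $\eta=(x-iy)/2$, so that $\Delta=\partial_\xi\partial_\eta$. As in \cite{CNW}, we allow any cubic nonlinearity. After an affine change of $u$, the stationary equation is
\begin{equation}
\Delta^2u+a\Delta u=P(u):=120u^3+bu+c,\qquad a,b,c\in\C .
\label{E}
\end{equation}
Equation (\ref{SH}) gives $(a,b,c)=(2,\varepsilon-1,0)$ when $u$ is replaced by $\sqrt{-120}\,u$.

\begin{thm}\label{main}
Let $u$ be a nonconstant solution of (\ref{E}), meromorphic on $\C^2$. After a translation, one of the following holds.
\begin{enumerate}
\item[(a)] $u=U(x\cos\theta+y\sin\theta)$, where $\theta\in\C$ and $U$ is one of the class $W$ functions (\ref{U1}), (\ref{U2}) below.
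\item[(b)] $P$ has a multiple root and $u$ is a rational function of $x^2+y^2$.
\item[(c)] $a=c=0$ and
\begin{equation}
u=\frac1{\sqrt{30}}\left(\phi(\xi)\psi(\eta)-\frac{b}{12\,\phi(\xi)\psi(\eta)}\right),
\label{lemn}
\end{equation}
where $\phi,\psi$ are nonconstant, $\phi'^2=\phi^4+h_1$, $\psi'^2=\psi^4+h_2$, and the constants $h_1,h_2$ satisfy $b\,(144h_1h_2-b^2)=0$.
\end{enumerate}
If $a\ne0$ and $c=0$, in particular for (\ref{SH}), only (a) occurs.
\end{thm}

Call the lines $\xi=\mathrm{const}$ and $\eta=\mathrm{const}$ \emph{isotropic}. Let $\Gamma$ be the polar set of $u$, points of indeterminacy included, and let $\Gamma^*$ be the union of its irreducible components other than isotropic lines. The core of the proof has three steps.
\begin{enumerate}
\item Show that $\Gamma$ is smooth, with a non-isotropic tangent, at each point of $\Gamma^*$.
\item Show that this holds uniformly along $\Gamma^*$.
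\item Deduce that, if $\Gamma^*\neq\emptyset$, then $u$ is invariant under a one-parameter group of translations or rotations.
\end{enumerate}

\subsection{Bounds and symmetries}

For $\lambda,\mu\in\C^*$, the rescaling
\begin{equation}
u(\xi,\eta)\longmapsto\lambda\mu\,u(\xi_0+\lambda\xi,\eta_0+\mu\eta)
\label{scale}
\end{equation}
changes $(a,b,c)$ into $(\lambda\mu a,(\lambda\mu)^2b,(\lambda\mu)^3c)$. The maps with $\lambda\mu=1$ are the complex rigid motions. We call (\ref{E}) with $a=b=c=0$ the \emph{pure equation}. It is preserved by all the maps (\ref{scale}).

\begin{lemma}\label{bound}
If a solution of (\ref{E}) is holomorphic in a bidisc of radius $r$, its value at the centre is bounded by a constant depending only on $r$ and on an upper bound for $|a|,|b|,|c|$. In particular, entire solutions are constant.
\end{lemma}

\begin{proof}
We may assume that $r\le1$ and that $u$ is holomorphic on the closed bidisc centred at $0$. Let $d=r-\max(|\xi|,|\eta|)$ and $M=\max d^2|u|$. At a point where the maximum is attained, $|u|\le4M/d^2$ on the surrounding bidisc of radius $d/2$. Cauchy's estimates give $|\Delta u|\le16M/d^4$ and $|\Delta^2u|\le256M/d^6$ at that point. Hence $120M^3\le(256+16|a|+|b|)M+|c|$.
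\end{proof}

A point $p\in\Gamma$ is \emph{regular} if near $p$ the set $\Gamma$ is a graph $\eta=\varphi(\xi)$ whose slope $\gamma(p)=\varphi'$ is nonzero.

\begin{lemma}\label{poles}
Near a regular point, $(\eta-\varphi(\xi))^2u$ is holomorphic and equals $\pm\varphi'$ on $\Gamma$. Along an isotropic line contained in $\Gamma$, the pole of $u$ is simple.
\end{lemma}

\begin{proof}
Write $u=v/(\eta-\varphi)^j$ with $j\ge1$ minimal. The most singular terms of (\ref{E}) give $3j=j+4$, and then $v^2=\varphi'^2$ on $\Gamma$. Along an isotropic line, $\Delta^2$ raises the order of a pole by at most two, so $3j\le j+2$.
\end{proof}

We say that polar sets $\Gamma_N$ \emph{converge simply} to $\Gamma_\infty$ in a domain $\Omega$ if two conditions hold. Each point of $\Omega\setminus\Gamma_\infty$ has a neighbourhood missing $\Gamma_N$ for large $N$. Each point of $\Gamma_\infty$ has a neighbourhood in which $\Gamma_N$, for large $N$, is a single graph $\eta=\varphi_N(\xi)$, with $\varphi_N\to\varphi$ and $\varphi'\ne0$.

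\begin{lemma}\label{compact}
Let $u_N$ solve (\ref{E}) with coefficients $(a_N,b_N,c_N)\to0$, and let their polar sets converge simply to $\Gamma_\infty$ in $\Omega$. Then a subsequence converges on $\Omega\setminus\Gamma_\infty$ to a meromorphic solution of the pure equation in $\Omega$, whose polar set is exactly $\Gamma_\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{bound} the $u_N$ are locally bounded off $\Gamma_\infty$. The maximum principle in $\eta$ then bounds the holomorphic functions $(\eta-\varphi_N)^2u_N$ near $\Gamma_\infty$. Apply Montel's theorem. By Lemma \ref{poles}, the limit of these functions is $\pm\varphi'\ne0$ on $\Gamma_\infty$.
\end{proof}

Lemmas \ref{bound} and \ref{compact} hold, with the same proofs, for ODEs $LF=P(F)$ where $L$ is monic of order four with constant coefficients. In Lemma \ref{compact} the lower coefficients of $L$ and $P$ then tend to zero, and the poles converge without colliding.

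For a regular point $p=(\xi_0,\eta_0)$, let
\[
B(p,r)=\{|\xi-\xi_0|<r,\ |\eta-\eta_0|<2r|\gamma(p)|\}.
\]
Call $r$ \emph{admissible} if $\Gamma\cap B(p,r)$ is the graph of a holomorphic function $\varphi$ on $|\xi-\xi_0|<r$ with $|\varphi'/\gamma(p)-1|\le1/2$. Let $r_1(p)$ be the supremum of the admissible $r$, and put $r_2=|\gamma|r_1$. These numbers are locally bounded below on the set of regular points, and are infinite only if $\Gamma$ is a line. The map (\ref{scale}) divides $r_1$ by $|\lambda|$ and $r_2$ by $|\mu|$.

Next we describe invariant solutions. Put $e_\alpha(X)=(e^{\alpha X}-1)/\alpha$, with $e_0(X)=X$. The equations $\xi=e_\alpha(X)$, $\eta=e_\beta(Y)$ define the universal covering of
\[
\Omega_{\alpha\beta}=\{(1+\alpha\xi)(1+\beta\eta)\ne0\}.
\]
The shift $(X,Y)\mapsto(X+w,Y+w)$ induces the affine map
\[
g_w(\xi,\eta)=\bigl(e_\alpha(w)+e^{\alpha w}\xi,\ e_\beta(w)+e^{\beta w}\eta\bigr).
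\]
Let $C_{\alpha\beta}=\{g_w(0):w\in\C\}$. Its slope at $g_w(0)$ is $e^{(\beta-\alpha)w}$.

\begin{lemma}\label{inv}
Let $u$ be a meromorphic solution of (\ref{E}) in $\Omega_{\alpha\beta}$, where either $\alpha+\beta=0$ or the equation is pure. Assume one of the following:
\begin{enumerate}
\item[(i)] $u$ has no pole at which $X-Y$ lies in a certain nonempty open set;
\item[(ii)] $C_{\alpha\beta}$ consists of regular points of $\Gamma$, and $r_1(g_w(0))\ge\kappa|e^{\alpha w}|$ for all $w$, for some $\kappa>0$.
\end{enumerate}
Then $u=e^{-\alpha X-\beta Y}F(X-Y)$ with $F$ meromorphic on $\C$. The function $F$ has the period $2\pi i/\alpha$ if $\alpha\neq0$, and the period $2\pi i/\beta$ if $\beta\ne0$. For the pure equation, with $D=d/dz$,
\begin{equation}
L_{\alpha\beta}F:=(D-\alpha)(D-2\alpha)(D+\beta)(D+2\beta)F=120F^3 .
\label{red}
\end{equation}
\end{lemma}

\begin{proof}
Assume (ii), with $\kappa$ small. The map $g_w$ sends $B(0,\kappa)$ onto the box $B(g_w(0),\kappa|e^{\alpha w}|)$, in which $\Gamma$ is just the local branch of $C_{\alpha\beta}$. So there are no poles with $X-Y$ small and nonzero, and (i) holds.

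Assume (i). The functions $e^{(\alpha+\beta)w}u\circ g_w$ all solve the same equation. They are holomorphic on the image of the open set of pairs $(X,Y)$ given by (i), and this image does not depend on $w$. By Lemma \ref{bound}, their value at a given point of it is a bounded entire function of $w$, hence a constant. Thus $\partial_X+\partial_Y$ annihilates $e^{\alpha X+\beta Y}u$ on an open set, and so everywhere. The periods express that $u$ is single-valued. Equation (\ref{red}) follows from $\partial_\xi=e^{-\alpha X}\partial_X$ and $\partial_\eta=e^{-\beta Y}\partial_Y$.
\end{proof}

\subsection{The reduced equations}

The first lemma is the result of \cite{CNW} in our normalization. We include a short proof. The function $\wp=\wp(z;g_2,g_3)$ is allowed to be degenerate.

\begin{lemma}\label{rolls}
Up to translation, the nonconstant meromorphic solutions of $U''''+aU''=P(U)$ are
\begin{equation}
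U=\pm\Bigl(\wp+\frac a{60}\Bigr),\quad g_2=-\frac{a^2+10b}{180},\quad g_3=\frac{a(a^2+5b)}{5400}\mp\frac c{12},
\label{U1}
\end{equation}
and, when $c=0$ and $k:=(4a^2+25b)/10800\ne0$,
\begin{equation}
U=\wp+\frac a{60}-\frac{k}{\wp+a/60},\quad g_2=\frac{a^2-5b}{540},\quad g_3=\frac{a(2a^2-25b)}{162000}.
\label{U2}
\end{equation}
\end{lemma}

\begin{proof}
At a pole, placed at $0$, we have $U=\pm\sum f_jz^{j-2}$ with $f_0=1$, $f_1=f_3=0$ and $f_2=a/60$. The recurrence multiplies $f_j$ by $(j+1)(j-8)(j^2-7j+30)$, so only $f_8$ is free. The first integral $U'U'''-U''^2/2+aU'^2/2-\int P(U)\,dU$ contains $f_8$ through the term $-684f_8$, and so fixes it. Hence two poles of the same sign differ by a period.

Let $\wp$ belong to the period group of $U$. By Lemma \ref{bound}, $U$ has poles and is bounded away from them. By Liouville's theorem, $U$ is therefore $C\pm\wp(z)$ or $C+\wp(z)-\wp(z-\omega)$, up to translation. In the second case the values of $f_2$ and $f_3$ at both poles give $C=0$, $\wp(\omega)=-a/60$ and $\wp'(\omega)=0$. Then $(\wp(z)+a/60)(\wp(z-\omega)+a/60)$ is the nonzero constant $a^2/1200-g_2/4$. Substitution into the equation gives (\ref{U1}) and (\ref{U2}).
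\end{proof}

We also need the compatibility condition of (\ref{red}) at the Fuchs index $8$. A condition of this kind for general fourth order operators was computed in \cite{KS}. Write $\beta-\alpha=14m$ and $\alpha\beta=12n$. Then
\[
L_{\alpha\beta}=D^4+42mD^3+(392m^2-60n)D^2-1008mnD+576n^2 .
\]
At a pole, $F=\pm\sum f_jz^{j-2}$ with $f_0=1$, and for $j\ge1$
\begin{multline*}
(j+1)(j-8)(j^2-7j+30)f_j+42m(j-3)(j-4)(j-5)f_{j-1}\\
+(392m^2-60n)(j-4)(j-5)f_{j-2}-1008mn(j-5)f_{j-3}\\
+576n^2f_{j-4}-120\sum f_{j_1}f_{j_2}f_{j_3}=0 .
\end{multline*}
The sum is over $j_1+j_2+j_3=j$ with $0\le j_1,j_2,j_3<j$, and $f_j=0$ for $j<0$. We find successively
\begin{align*}
f_1&=-3m,\qquad f_2=-\tfrac{11}{30}m^2-n,\qquad f_3=\tfrac4{15}m^3+\tfrac35mn,\\
f_4&=\tfrac{4289}{900}m^4+\tfrac{52}{15}m^2n+\tfrac35n^2,\\
f_5&=\tfrac{24113}{900}m^5+\tfrac{1393}{75}m^3n+3mn^2,\\
f_6&=\tfrac{866987}{5400}m^6+\tfrac{34529}{300}m^4n+\tfrac{263}{15}m^2n^2-\tfrac27n^3,\\
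f_7&=\tfrac{18273323}{9000}m^7+\tfrac{2109731}{1500}m^5n+\tfrac{4592}{25}m^3n^2-\tfrac{1794}{175}mn^3 .
\end{align*}
For $j=8$ the recurrence reads $\Theta(\alpha,\beta)=0$, where
\begin{equation}
\Theta(\alpha,\beta)=\tfrac{336}{25}\,m^2\,(4m^2+n)\,(181316m^4+77577m^2n-4860n^2).
\label{Theta}
\end{equation}
The last factor is a quadratic form in $(m^2,n)$ with discriminant $9542973969$. This lies strictly between $97688^2$ and $97689^2$, so it is not a square. Moreover $588(4m^2+n)=(3\alpha+4\beta)(4\alpha+3\beta)$. Hence
\begin{equation}
\text{the rational zeros $(\alpha:\beta)$ of $\Theta$ are $(1:1)$, $(3:-4)$ and $(4:-3)$.}
\label{ratios}
\end{equation}

\begin{lemma}\label{ode}
Let $\alpha,\beta$ be linearly dependent over $\R$. Let $F$ be a meromorphic solution of (\ref{red}) that has a pole and has the periods stated in Lemma \ref{inv}. Then $\alpha=\beta$ and
\[
F=\pm\frac{\alpha^2}{4\sinh^2(\alpha(z-z_0)/2)},
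\]
which means $\pm(z-z_0)^{-2}$ if $\alpha=0$.
\end{lemma}

\begin{proof}
If $\alpha=\beta$, apply Lemma \ref{rolls} with $(a,b,c)=(-5\alpha^2,-4\alpha^4,0)$. Then $k=0$, and (\ref{U1}) is the stated function.

Let $\alpha\neq\beta$. The period group of $F$ is discrete, so $(\alpha:\beta)$ is rational, and it is $(3:-4)$ or $(4:-3)$ by (\ref{ratios}). After a linear change of $z$, and the corresponding scaling of $F$, we may assume $(\alpha,\beta)=(1/4,-1/3)$. Then $F$ has the period $2\pi i$, and
\[
L_{\alpha\beta}=L(D)=(D-\tfrac14)(D-\tfrac12)(D-\tfrac13)(D-\tfrac23).
\]

The poles of $F$ are uniformly separated. To see this, let $d(z)$ be the distance from a pole $z$ to the nearest other pole, and suppose $\inf d=0$. Start from a pole with $d<1/N$. Whenever there is a pole $z'$ with $|z'-z|\le Nd(z)$ and $d(z')<d(z)/2$, move from $z$ to $z'$. Since poles do not accumulate, this stops at some $z_N$; put $d_N=d(z_N)$. The poles of $d_N^2F(z_N+d_Nz)$ in $|z|<N$ are at mutual distance at least $1/2$, and include $0$ and a point of the unit circle. By Lemma \ref{compact}, a subsequence tends to a meromorphic solution of $F''''=120F^3$ with at least two poles. This contradicts the case $\alpha=\beta=0$.

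At every pole, whatever its sign, the residue of $F^2$ is
\[
2(f_3+f_1f_2)=\frac{m(41m^2+108n)}{15}=-\frac{391}{15}m^3\ne0 .
\]
On the cylinder $\C/2\pi i\mathbb Z$, take any circle $\operatorname{Re}z=\mathrm{const}$ and divert it around discs of a fixed small radius about the poles. The resulting curves have bounded length, and $F$ is uniformly bounded on them by Lemma \ref{bound}. By the residue theorem, $F$ has only finitely many poles on the cylinder.

Thus $F$ is bounded as $\operatorname{Re}z\to+\infty$, and $F=F_\infty+\kappa e^{-jz}+\cdots$ with $\kappa\ne0$ and $j\ge1$. The equation gives $L(0)F_\infty=120F_\infty^3$ and $L(-j)=360F_\infty^2$. Since $L(0)=1/36$, we get $L(-j)\in\{0,1/12\}$. But $L(-j)>1$.
\end{proof}

\subsection{The polar curve}

From now on, $u$ is a solution of (\ref{E}) meromorphic on $\C^2$.

\begin{prop}\label{local}
Every point of $\Gamma^*$ is regular.
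\end{prop}

\begin{proof}
Let the point be the origin. By Puiseux's theorem, the branches of $\Gamma$ at $0$ other than the axes are described by
\[
\xi=t^d,\qquad \eta=\eta_i(t)=c_it^{\nu_i}+\cdots,\qquad c_i\ne0,\quad 1\le i\le M .
\]
Here $M\ge1$, the convergent series $\eta_i$ are distinct, and their set is stable under $t\mapsto e^{2\pi i/d}t$.

\emph{The leading terms $c_it^{\nu_i}$ are distinct.} Suppose not. Among the pairs with equal leading terms, choose one, say $\eta_1,\eta_2$, whose difference has the highest order $\nu'$. Then $\nu'>\nu_1$. Apply (\ref{scale}) at the point $(t^d,\eta_1(t))$, with
\[
\lambda=t^{d+\nu'-\nu_1},\qquad \mu=(c_1\nu_1/d)\,t^{\nu'},
\]
and let $t\to0$. The branch $\eta_1$, and each branch for which $\eta_i-\eta_1$ has order $\nu'$, tends to a line $\eta=\xi+\mathrm{const}$. These lines are distinct because $\nu'$ is maximal. The other branches and the axes leave every compact set. Lemmas \ref{compact} and \ref{inv}, with $\alpha=\beta=0$, give a meromorphic solution of $F''''=120F^3$ with at least two poles. This contradicts Lemma \ref{ode}.

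\emph{There is only one branch, and it is transversal to the axes.} Fix $i$, apply (\ref{scale}) at the origin with $(\lambda,\mu)=(t^d,t^{\nu_i})$, and let $t\to0$. By the previous paragraph, the polar sets converge simply in $(\C^*)^2$ to the union of the curves $\eta=c_j\xi^{\nu_i/d}$, taken over all $j$ with $\nu_j=\nu_i$. In the coordinates $(\xi-1)/d$ and $(\eta-1)/\nu_i$, the limit given by Lemma \ref{compact} satisfies Lemma \ref{inv}(i) with $(\alpha,\beta)=(d,\nu_i)$.

By Lemma \ref{ode}, $\nu_i=d$ and the limit has a single polar line. As $i$ was arbitrary, $M=1$. So $\eta_1(t)=\varphi(t^d)$ for a holomorphic function $\varphi$ with $\varphi'(0)=c_1\ne0$. Lemma \ref{ode} also shows that, along a sequence $\tau\to0$,
\begin{equation}
\tau^2u(\tau\xi,\tau\eta)\longrightarrow\pm c_1(\eta-c_1\xi)^{-2}.
\label{tangent}
\end{equation}

\emph{The axes are not polar.} By symmetry it is enough to consider $\xi=0$. If this line is polar, then by Lemma \ref{poles}
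\begin{equation}
u=\frac{f(\eta)}\xi+\sum_{j\ge0}u_j(\eta)\xi^j,\qquad f\not\equiv0 .
\label{isoexp}
\end{equation}
The coefficients of $\xi^{-3},\xi^{-2},\xi^{-1}$ in (\ref{E}) give
\begin{equation}
f''=60f^3,\qquad 360f^2u_0=-af',\qquad 360(fu_1+u_0^2)=-b .
\label{isorel}
\end{equation}
The function $\xi\eta(\eta-\varphi)^2u$ is holomorphic at $0$. By (\ref{tangent}) it equals $\pm c_1\xi\eta$ plus terms of degree at least three. Expanding $u$ in powers of $\xi$, we find as $\eta\to0$
\[
f=O(1),\qquad u_0=\pm c_1\eta^{-2}+O(\eta^{-1}),\qquad u_1=O(\eta^{-3}).
\]
The pole of order four of $u_0^2$ cannot then cancel in the last relation of (\ref{isorel}).
\end{proof}

So $\Gamma^*$ is a closed smooth curve in $\C^2$, and $\gamma$ is holomorphic and nonzero on it. For $s\in[0,1]$, consider on $\Gamma^*$ the flow
\begin{equation}
\frac{d\xi}{dw}=\gamma^{s-1},\qquad\frac{d\eta}{dw}=\gamma^{s},
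\label{flow}
\end{equation}
where the powers are defined by continuing $\ell=\log\gamma$ along the trajectory. Cauchy's estimate gives $|\varphi''/\varphi'|\le1/(2r_1)$ at the centre of an admissible box. Therefore
\begin{equation}
\left|\frac{d\ell}{dw}\right|\le\frac1{2r_1|\gamma|^{1-s}} .
\label{ell}
\end{equation}
Since $\Gamma^*$ is closed, a trajectory can be continued along each ray from $w=0$ as long as $\ell$ stays bounded. If it starts at $0$ and $\ell=\sigma w$, it is the curve $C_{\alpha\beta}$ with
\begin{equation}
\alpha=(s-1)\sigma,\qquad\beta=s\sigma .
\label{ab}
\end{equation}

\begin{prop}\label{uniform}
The product $r_1r_2$ has a positive lower bound on $\Gamma^*$.
\end{prop}

\begin{proof}
Suppose not.

\emph{Choice of the points.} Fix an integer $N\ge2$ and put $\delta=1/N$. Take $p_0\in\Gamma^*$ with $r_1r_2<1/N$. After a complex rotation, which preserves the equation and $r_1r_2$, we have $r_1(p_0)=r_2(p_0)$. Put
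\[
\Phi=r_1^\delta+r_2^\delta .
\]
There is a point $p\in\Gamma^*$ with $\Phi(p)\le\Phi(p_0)$ such that $\Phi(q)\ge(1-\delta^2)\Phi(p)$ for all $q\in\Gamma^*$ satisfying
\[
|\xi(q)-\xi(p)|\le Nr_1(p),\qquad|\eta(q)-\eta(p)|\le Nr_2(p).
\]
Otherwise we could construct points $p_j$ with $\Phi(p_j)\le(1-\delta^2)^j\Phi(p_0)$, whose coordinates change by at most $N\Phi(p_j)^N$ from $p_j$ to $p_{j+1}$. They would converge to a point of $\Gamma^*$, near which $\Phi$ is bounded below. This is impossible. Note that
\[
2(r_1r_2)^{\delta/2}(p)\le\Phi(p)\le\Phi(p_0)=2(r_1r_2)^{\delta/2}(p_0),
\]
so $r_1r_2<1/N$ at $p$.

Apply (\ref{scale}) at $p$ with $\lambda=r_1(p)$ and $\mu=\gamma(p)r_1(p)$. We obtain solutions $u_N$ whose coefficients tend to zero. Their polar sets $\Gamma_N$ pass through $0$, with $\gamma=r_1=r_2=1$ there. With $s_N=r_1(p)^\delta/\Phi(p)$, the choice of $p$ becomes
\begin{equation}
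s_Nr_1^\delta+(1-s_N)r_2^\delta\ge1-\delta^2\quad\text{on }\Gamma_N^*\cap\{|\xi|,|\eta|\le N\}.
\label{sel}
\end{equation}
Pass to a subsequence with $s_N\to s\in[0,1]$. We have $(1-\delta^2)^{1/\delta}\to1$. Also $(s_N+(1-s_N)|\gamma|^\delta)^{1/\delta}\to|\gamma|^{1-s}$, uniformly for $\gamma$ in compact subsets of $\C^*$. So (\ref{sel}) has two consequences, valid on $\Gamma_N^*$ within any fixed compact subset of $\C^2$ when $N$ is large:
\begin{enumerate}
\item[(A)] $\max(r_1,r_2)\ge1/2$;
\item[(B)] $r_1|\gamma|^{1-s}\ge1/2$ wherever $\gamma$ lies in a fixed compact subset of $\C^*$.
\end{enumerate}

\emph{The sheet through the origin.} Follow (\ref{flow}) on $\Gamma_N^*$ from $0$, with $\ell(0)=0$. As long as $|d\ell/dw|\le1$, we have $|\ell|\le|w|$ and $|\xi|,|\eta|\le e^{|w|}$. Hence (B) and (\ref{ell}) show that, on any fixed disc and for large $N$, the trajectory exists and satisfies $|d\ell/dw|\le1$. A subsequence of the functions $\ell$ converges to an entire function with bounded derivative, that is, to some $\sigma w$.

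The trajectories therefore converge to $C_{\alpha\beta}$, with $\alpha,\beta$ as in (\ref{ab}). By (B), each point of $C_{\alpha\beta}$ has a neighbourhood in which $\Gamma_N$, for large $N$, is a single graph with slope bounded away from $0$ and $\infty$.

\emph{The other sheets.} Let $q_N\in\Gamma_N$ tend to $q\in\Omega_{\alpha\beta}$ along a subsequence. Suppose that $q_N$ lies on a polar line $\eta=\mathrm{const}$, or that $q_N\in\Gamma_N^*$ and $\gamma(q_N)\to0$. In the second case, use (\ref{flow}) with $s=1$, so that $dw=d\xi$. Where $|\gamma|\le1$, (A) gives $r_1\ge1/2$, so $|d\ell/d\xi|\le1$. The sheet through $q_N$ is thus a graph over arbitrarily large discs, and its slope tends to zero locally uniformly.

In both cases $\Gamma_N$ contains graphs converging to the line $\eta=\eta(q)$. Since $q\in\Omega_{\alpha\beta}$, this line meets $C_{\alpha\beta}$. That contradicts the description of $\Gamma_N$ near $C_{\alpha\beta}$. Polar lines $\xi=\mathrm{const}$, and the case $\gamma(q_N)\to\infty$, are excluded in the same way, using (\ref{flow}) with $s=0$ and $r_1|\gamma|=r_2\ge1/2$.

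So on each compact subset of $\Omega_{\alpha\beta}$, for large $N$, the set $\Gamma_N$ consists of regular points at which $|\gamma|$, $1/|\gamma|$ and, by (B), $1/r_1$ are uniformly bounded. By Montel's theorem, a subsequence of the $\Gamma_N$ converges simply in $\Omega_{\alpha\beta}$.

\emph{Conclusion.} Lemma \ref{compact} gives a limit $u_\infty$ solving the pure equation in $\Omega_{\alpha\beta}$, with poles along $C_{\alpha\beta}$. On this curve $|\gamma|^{s-1}=|e^{\alpha w}|$, so (B) yields Lemma \ref{inv}(ii) in the limit. Since $s$ is real, Lemma \ref{ode} applies and gives $\alpha=\beta$. By (\ref{ab}), $\sigma=0$. Hence $\Omega_{\alpha\beta}=\C^2$ and $u_\infty=\pm(\xi-\eta)^{-2}$.

Thus $\Gamma_N$ converges simply in $\C^2$ to the line $\eta=\xi$. Then $r=2$ is admissible at $0$ for large $N$, which contradicts $r_1(0)=1$.
\end{proof}

\begin{prop}\label{symm}
If $\Gamma^*\ne\emptyset$, then either $u$ is as in Theorem \ref{main}(a) or, after a translation, $u$ is a function of $\xi\eta$.
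\end{prop}

\begin{proof}
By Proposition \ref{uniform}, $r_1|\gamma|^{1/2}\ge\kappa>0$ on $\Gamma^*$. After a rigid motion, $0\in\Gamma^*$ and $\gamma(0)=1$. Follow (\ref{flow}) from $0$ with $s=1/2$. By (\ref{ell}), the trajectory exists for all $w$ and $d\ell/dw$ is bounded, so $\ell=\sigma w$. The trajectory is $C_{\alpha,-\alpha}$ with $\alpha=-\sigma/2$, and Lemma \ref{inv}(ii) applies. Thus $u=e^{-\alpha(X-Y)}F(X-Y)$.

If $\alpha=0$, then $u$ depends only on $\xi-\eta=iy$. Lemma \ref{rolls} gives (a) once the rigid motion is undone. If $\alpha\ne0$, then $u$ is a single-valued function of $e^{\alpha(X-Y)}=(1+\alpha\xi)(1-\alpha\eta)$.
\end{proof}

\section{Explicit meromorphic solutions}
\label{secExplicit}

To finish the proof of Theorem \ref{main}, we must determine the radial solutions and the solutions with $\Gamma^*=\emptyset$.

\subsection{Radial solutions}
\label{secRadial}

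Let $u=R(\rho)$ with $\rho=\xi\eta$. The function $R(\rho)=u(\rho,1)$ is meromorphic on $\C$. If $\rho_0\neq0$ is a pole, put $\rho=\rho_0e^z$ and $G(z)=\rho R(\rho)$. Then
\[
L_{1,-1}G+a\rho_0e^z(D-1)^2G=120G^3+b\rho_0^2e^{2z}G+c\rho_0^3e^{3z}.
\]
For each sign of the leading coefficient of $G$, the compatibility condition at the index $8$ is a polynomial equation for $\rho_0$. Its constant term is $\Theta(1,-1)$, which is nonzero by (\ref{ratios}). So $R$ has finitely many poles. Lemma \ref{bound}, applied at $(\sqrt\rho,\sqrt\rho)$, shows that $R$ is bounded at infinity. Hence $R$ is rational.

Write $R=R_\infty+\kappa\rho^{-j}+\cdots$ at infinity, with $\kappa\ne0$ and $j\ge1$. Since $\Delta\rho^{-j}=j^2\rho^{-j-1}$, the terms of order $1$ and $\rho^{-j}$ in (\ref{E}) give $P(R_\infty)=P'(R_\infty)=0$. This is case (b).

If $c=0$, a multiple root forces $b=R_\infty=0$. The left side of (\ref{E}) is then $aj^2\kappa\rho^{-j-1}+\cdots$, while the right side is $O(\rho^{-3j})$. As $j+1<3j$, we get $a=0$. So (b) cannot occur when $a\ne0$ and $c=0$.

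\subsection{Solutions with isotropic poles}

Suppose $\Gamma^*=\emptyset$. By Lemma \ref{bound} there is a polar line, say $\xi=0$. Expand $u$ as in (\ref{isoexp}). Let $H$ be the set of values of $\eta$ on the polar lines $\eta=\mathrm{const}$. The coefficients $f,u_j$ have at most simple poles, all in $H$. By Lemma \ref{bound} and Cauchy's formula, each of them is bounded away from $H$.

By (\ref{isorel}), $f=\psi/\sqrt{30}$, where $\psi$ is nonconstant and $\psi'^2=\psi^4+h_2$. If $h_2=0$, then $\psi=\pm1/(\eta-\eta_0)$. Otherwise $\psi$ is elliptic with simple zeros and poles. For $j\ge2$, equation (\ref{E}) gives
\begin{equation}
j(j-1)u_j''-12\psi^2u_j=\text{a polynomial in }f,u_0,\dots,u_{j-1},u_{j-1}' .
\label{rec}
\end{equation}
By (\ref{isorel}) and (\ref{rec}), all the $u_j$ are holomorphic outside the set $Z$ of zeros and poles of $\psi$. Hence $H\subset Z$. Also, $H$ contains the poles of $\psi$.

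Suppose the constant corresponding to $h_2$ vanishes for every polar line, in both directions. Then there is exactly one polar line in each direction, and $\Gamma=\{\xi\eta=0\}$ after a translation. Lemma \ref{inv}(i), with $(\alpha,\beta)=(1,-1)$ and shifted coordinates, shows that $u$ is radial. This case was treated in Section \ref{secRadial}.

We may therefore assume $h_2\ne0$, exchanging $\xi$ and $\eta$ if necessary. If $a\neq 0$, then (\ref{isorel}) would give $u_0$ double poles at the zeros of $\psi$. So
\[
a=0,\qquad u_0=0,\qquad u_1=-\frac b{360f}.
\]
We use the following observation.

\medskip\noindent
$(*)$ \emph{Let $v$ be meromorphic, with at most simple poles, and bounded away from $Z$. Suppose $j(j-1)v''-12\psi^2v=A+B\psi$, where $A,B$ are constants, $j\ge2$ and $j\ne3$. Then $v=0$ and $A=B=0$.}
\medskip

Indeed, $v$ is holomorphic wherever $\psi$ is. If $v$ had order $-1$ or $0$ at a pole of $\psi$, the left side would have a pole of order three or two. So $v$ is entire and has zeros. It is bounded by the maximum principle, and hence vanishes.

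For $j=2$ the right side of (\ref{rec}) is $c$. So $u_2=0$ and $c=0$ by $(*)$. For $j=3$ it is $360fu_1^2+bu_1=0$. So $u_3''=2\psi^2u_3$, and $(u_3/\psi)'$ is a constant multiple of $\psi^{-2}$. Now $h_2\psi^{-2}$ is a translate of $\wp(\eta;-4h_2,0)$. By Legendre's relation, its primitive is not bounded away from $Z$. Hence $u_3$ is a constant multiple of $\psi$.

Let $\phi=1/\xi-h_1\xi^3/10+\cdots$ solve $\phi'^2=\phi^4+h_1$, and let $\tilde u$ be the function (\ref{lemn}). We have $\phi''=2\phi^3$ and $(1/\phi)''=2h_1/\phi^3$, and likewise for $\psi$. Thus
\[
\Delta^2(\phi\psi)=4(\phi\psi)^3,\qquad\Delta^2\frac1{\phi\psi}=\frac{4h_1h_2}{(\phi\psi)^3}.
\]
It follows that $\tilde u$ solves (\ref{E}) exactly when $b(144h_1h_2-b^2)=0$. If $b\ne0$, define $h_1$ by this condition. If $b=0$, choose $h_1$ so that $\tilde u_3=u_3$.

The preceding discussion also applies to $\tilde u$, with the same $f$. So the differences $v_j=u_j-\tilde u_j$ vanish for $j\le2$, and $v_3=\kappa\psi$, with $\kappa=0$ if $b=0$. Subtracting the equations for $u$ and $\tilde u$ gives
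\[
12v_4''-12\psi^2v_4=0,\qquad20v_5''-12\psi^2v_5=(720fu_1+b)v_3=-b\kappa\psi .
\]
By $(*)$, $v_4=v_5=0$ and $b\kappa=0$, so $\kappa=0$ in all cases. Induction with (\ref{rec}) and $(*)$ now gives $v_j=0$ for all $j$. Thus $u=\tilde u$, which is case (c). This completes the proof of Theorem \ref{main}. \qed

\subsection{The Swift-Hohenberg equation}

Taking $(a,b,c)=(2,\varepsilon-1,0)$ gives the complete list.

\begin{cor}\label{list}
For every $\varepsilon\in\C$, the nonconstant stationary solutions of (\ref{SH}) that are meromorphic on $\C^2$ are exactly the functions
\[
u=\pm\sqrt{-120}\;U(x\cos\theta+y\sin\theta-z_0),\qquad\theta,z_0\in\C,
\]
where either
\[
U=\wp+\frac1{30},\qquad g_2=\frac{3-5\varepsilon}{90},\qquad g_3=\frac{5\varepsilon-1}{2700},
\]
or
\[
U=\wp+\frac1{30}-\frac{25\varepsilon-9}{10800\,(\wp+1/30)},\qquad g_2=\frac{9-5\varepsilon}{540},\qquad g_3=\frac{33-25\varepsilon}{81000}.
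\]
\end{cor}

\section{Comparison with known results}
\label{secComparison}

The theorem of \cite{CNW} is the case of Theorem \ref{main} in which $u$ is assumed to depend on one linear form. The profiles in Corollary \ref{list} are those of \cite{CNW,KS}. What is new is that the planar equation has no other meromorphic stationary solution. This has a direct consequence for real patterns.

\begin{cor}\label{real}
Let $u$ be a smooth stationary solution of (\ref{SH}) on $\R^2$ that is not a function of one real linear form. Then $u$ has no meromorphic extension to $\C^2$.
\end{cor}

\begin{proof}
An extension would appear in Corollary \ref{list}. If $\cos\theta$ and $\sin\theta$ were linearly independent over $\R$, the form $x\cos\theta+y\sin\theta$ would map $\R^2$ onto $\C$, and $u$ would have poles on $\R^2$. So this form is a multiple of a real one.
\end{proof}

Hence no square, hexagonal or quasiperiodic two-dimensional pattern, no spot, and no two-dimensional interface between rolls \cite{HS} is a quotient of entire functions of $(x,y)$. This rules out every rational expression in polynomials, exponentials and theta functions of linear forms. If a quadratic term is added to (\ref{SH}), as in \cite{KLN}, Theorem \ref{main} gives the same conclusion for all such solutions that are not radial.

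The assumptions behind this rigidity cannot be dropped.

\begin{itemize}
\item \emph{The second order term is needed.} If $a=c=0$ and $b$ is real and nonzero, take $|h_1|=|b|/12$ and $\psi(\eta)=\overline{\phi(\bar\eta)}$ in (\ref{lemn}). On $\R^2$ this gives
\[
u=\frac1{\sqrt{30}}\left(|\phi|^2-\frac b{12|\phi|^2}\right),
\]
a real doubly periodic solution of $\Delta^2u=120u^3+bu$ with isolated singular points.

\item \emph{Case (b) occurs.} If $P=120(u-u_*)^2(u+2u_*)$, $30\kappa^2=1$ and $a=360\kappa u_*$, then $u=u_*+4\kappa/(x^2+y^2)$ solves (\ref{E}).

\item \emph{The result fails in three space dimensions.} For any entire function $h$, the phase $S=x_1+h(x_2+ix_3)$ satisfies $\nabla S\cdot\nabla S=1$ and $\Delta S=0$. So $U(S)$ is a meromorphic solution for every profile $U$ of Lemma \ref{rolls}.
\end{itemize}

\begin{remark}
Two questions are left open. When $P$ has a multiple root, we have shown that the radial meromorphic solutions are rational, but we have not decided whether the example above is the only one. This case does not arise for (\ref{SH}). We have also not treated time-dependent solutions of (\ref{SH}) that are meromorphic on $\C^3$.
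\end{remark}

\end{document}
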